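# Provable Advantage in Quantum Multi-Objective Optimization with Shot Archiving and Surrogate Substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimizing conflicting objectives can require many function evaluations, and it is natural to ask whether a quantum computer needs fewer. Quantum multi-objective optimization (QMOO) with archiving and substitution matches NSGA-II/III on small RMNK landscapes, and it has been suggested that it may win when the epistasis $K$ is large. Here we keep the depth-one QMOO circuit, change its classical post-processing, and prove an advantage over every classical algorithm. For fixed $K$ and $N$ variables, the new algorithm reaches any fixed fraction below one of the ideal hypervolume with $O(\log^5N)$ evaluations, all shots included. Classical algorithms need $\Omega(N)$ evaluations for any fraction above $3/4$. For uncorrelated objectives, we show that a superpolynomial advantage exists exactly when $K=o(\log N)$. For $K\gg\log N$ we determine the exact classical exponent. The quantum exponent equals it when $K\ll N$, and is half of it when $K=N-1$.

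**Keywords:** Quantum Multi-Objective Optimization, RMNK Landscapes, Hypervolume, Query Complexity

## 1 Introduction

Variational methods such as the quantum approximate optimization algorithm (QAOA) [1] have recently been extended to several objectives [2,3]. Ekstrøm et al. [4] added a Pareto archive and dominated solution substitution to QMOO. On RMNK landscapes with at most 24 variables, they found it comparable to NSGA-II/III in function evaluations, and they speculated that it might win on large instances with high $K$. Later work uses warm starts [5] and annealing-inspired classical solvers [6]. These comparisons are numerical. On the rigorous side, Turkalj [7] determined the quantum complexity of finding all minimal elements of a general partial order. On $2^N$ strings that task costs $\Omega(2^{N/2})$ comparisons, and the speedup is polynomial.

In this work, we improve QMOO by archiving all measurement shots and substituting the optima of a surrogate for the sampled solutions. We then compare quantum and classical algorithms on the benchmark of [4]. The table gives the number of evaluations needed to reach a fixed normalized hypervolume, such as the value $0.95$ used there. The constant $\alpha\in(0,1)$ is an explicit function of this target and of the number of objectives.

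| Epistasis | Classical | Quantum |
|---|---|---|
| $K$ fixed | $\Omega(N)$ | $O(\log^5N)$ |
| $K=o(\log N)$ | at least $N^{1-o(1)}$ | $N^{o(1)}$ |
| $\log N\ll K\ll N$ | $2^{(\alpha+o(1))K}$ | $2^{(\alpha+o(1))K}$ |
| $K=N-1$ | $2^{(\alpha+o(1))N}$ | $2^{(\alpha+o(1))N/2}$ |

Several ingredients have precedents. Small-angle expansions of QAOA appear in [8]. Local Hamiltonians are known to be learnable from logarithmically many evolutions [9], and our learning step is an elementary case that uses only the QMOO layer. Walsh surrogates and the recovery of Walsh coefficients are established classical tools [10,11]. Our classical bound for large $K$ adapts the list-recovery argument of Yamakawa and Zhandry [12]. The quantum bound builds on Zhandry's compressed oracle [13] and the potentials of Belovs and Rosmanis [14], and is related to the recent methods of [15,16]. We construct the potential from a random walk defined by the algorithm itself. To our knowledge, the resulting separation and exponents for optimizing random landscapes are new.

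## 2 Background

### 2.1 Multi-Objective Optimization

We minimize $F=(F_1,\dots,F_M):\{0,1\}^N\to[0,1]^M$ with $M$ fixed. Vector inequalities are coordinatewise, $\log$ has base two, and "w.h.p." means with probability tending to one as $N\to\infty$.

**Definition 1 (Hypervolume).** With reference point $\mathbf 1=(1,\dots,1)$, a set $\mathcal A$ of strings has hypervolume
$$\mathrm{HV}(\mathcal A)=\operatorname{vol}\{v\in[0,1]^M: F(x)\le v\text{ for some }x\in\mathcal A\}.$$
The ideal hypervolume is $\mathrm{HV}^*=\mathrm{HV}(\{0,1\}^N)$.

Suppose that for every $v$ in a set $Y\subseteq[0,1]^M$, some $x\in\mathcal A$ has $F(x)\le v+\varepsilon\mathbf 1$. Translating the region dominated by $Y$ by $\varepsilon\mathbf 1$ moves a volume of at most $M\varepsilon$ out of the cube. Hence
$$\mathrm{HV}(\mathcal A)\ge\operatorname{vol}\Big(\bigcup_{v\in Y}[v,\mathbf 1]\Big)-M\varepsilon.\tag{1}$$

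### 2.2 Quantum Multi-Objective Optimization

The QMOO circuit [2,4] starts in $|+\rangle^{\otimes N}$, which we write as $|+\rangle$. For each objective, a layer applies a cost unitary followed by a mixer,
$$P_m(\gamma)=e^{-i\gamma H_m},\qquad U_X(\beta)=e^{-i\beta\sum_jX_j},\qquad\text{where } H_m|x\rangle=F_m(x)|x\rangle .$$
In [4], the most frequent outcomes are evaluated and offered to a Pareto archive, and a classical optimizer updates the angles.

### 2.3 RMNK Landscapes

Put $k=K+1$. An RMNK landscape [17,18] has objectives
$$F_m(x)=\frac1N\sum_{i=1}^Nf_{m,i}(x_{S_{m,i}}),\qquad f_{m,i}:\{0,1\}^k\to[0,1].$$
The set $S_{m,i}$ consists of $i$ and $K$ other variables, drawn uniformly and independently for each $i$. These *links* may be shared by the objectives or drawn separately. An *entry* is one position of one table $f_{m,i}$, and $E(x)$ denotes the $MN$ entries used by $x$.

Sections 3 and 4 allow arbitrary tables, and therefore any objective correlation $\rho$. Section 5 takes $\rho=0$, as do the experiments of [4]. All entries are then independent and uniform on $[0,1]$.

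For $\xi$ uniform on $[0,1]$, define
$$I(u)=\sup_{\lambda\ge0}\big(-\log\mathbb E\,e^{\lambda(u-\xi)}\big),\qquad J(v)=\sum_mI(v_m),$$
$$V(a)=\operatorname{vol}\{v\in[0,1]^M:J(v)\le a\}.$$
The function $I:\mathbb R\to[0,\infty]$ is continuous. It is infinite for $u\le0$, strictly decreasing on $(0,\frac12]$, and zero afterwards. Thus $V$ is continuous and strictly increasing, with $V(0)=2^{-M}$.

Restricting to $\xi\le\frac23$ and applying Jensen's inequality gives $I(\frac13)\le\log\frac32<1$. So $V(1)\ge\frac43V(0)$, and every $h\in(\frac34,1)$ determines a unique $\alpha\in(0,1)$ by
$$V(\alpha)=h\,V(1).\tag{2}$$

For $\rho=0$, Cramér's theorem [19] gives, for fixed $v>0$ and fixed closed $Y\subseteq[0,1]^M$,
$$\Pr[F(x)\le v]=2^{-(J(v)+o(1))N},\qquad\Pr[F(x)\in Y]\le2^{-(\inf_YJ-o(1))N}.\tag{3}$$
We also use McDiarmid's inequality [20]. Given the links, a quantity that changes by at most $1/N$ when one table is replaced deviates from its mean by $\varepsilon$ or more with probability at most $2e^{-2\varepsilon^2N/M}$.

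## 3 Mapping Measurement Shots to Landscape Coefficients

Expand the cost Hamiltonian as $NH_m=\sum_Sw_m(S)Z_S$, where $Z_S|x\rangle=\chi_S(x)|x\rangle$ and $\chi_S(x)=(-1)^{\sum_{j\in S}x_j}$. A coefficient vanishes unless $S$ lies in some $S_{m,i}$, so at most $N2^k$ coefficients are nonzero. Let $\Delta$ bound the number of tables of one objective that contain a given variable.

Take one QMOO layer and set the angles of all blocks except the $m$-th to zero. Its parities reveal all the nonconstant coefficients at once.

**Lemma 1.** Let $g_S(\theta)$ be the expectation of $Z_S$ in the state $U_X(\beta)P_m(N\theta)|+\rangle$. For $S\neq\emptyset$,
$$\big|g_S(\theta)-2\theta\sin(2\beta|S|)\,w_m(S)\big|\le\tfrac12\theta^2|S|^2\Delta^2 .$$

*Proof.* Put $\Phi=NH_m$ and $Y=U_X(\beta)^\dagger Z_SU_X(\beta)$, so that $g_S(\theta)=\langle+|e^{i\theta\Phi}Ye^{-i\theta\Phi}|+\rangle$. The state $Z_S|+\rangle$ is an eigenvector of $\sum_jX_j$ with eigenvalue $N-2|S|$. Hence $Y|+\rangle=e^{-2i\beta|S|}Z_S|+\rangle$, which gives $g_S(0)=0$ and
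$$g_S'(0)=i\langle+|[\Phi,Y]|+\rangle=2\sin(2\beta|S|)\,w_m(S).$$
Let $\Phi_S$ be the sum of $f_{m,i}-\frac12$ over the tables that meet $S$. Then $\|\Phi_S\|\le|S|\Delta/2$, and $\Phi-\Phi_S$ commutes with both $Y$ and $\Phi_S$. Therefore $|g_S''|\le\|[\Phi_S,[\Phi_S,Y]]\|\le|S|^2\Delta^2$, and Taylor's theorem applies. ∎

## 4 Improving the Quantum Multi-Objective Optimization Algorithm

We make two changes to QMOO. Neither needs knowledge of the links or training of the angles. For an accuracy $\varepsilon\in(0,1)$, set
$$\eta=\frac{\varepsilon}{2^{k+3}},\qquad\beta=\frac{\pi}{4k},\qquad\theta=\frac{2\eta}{k^2\Delta^2},\qquad n=\Big\lceil\frac{2k^2}{\eta^2\theta^2}\ln(2MN^{k+1})\Big\rceil .$$

### 4.1 Adding a Shot Archive

A shot carries information about the landscape even when the measured string is a poor solution. We therefore keep every shot.

> **Algorithm 1 (Shot archive).** For $m=1,\dots,M$:
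> 1. Measure $n$ copies of $U_X(\beta)P_m(N\theta)|+\rangle$.
> 2. For $1\le|S|\le k$, let $\tilde w_m(S)$ be the sample mean of $\chi_S$ divided by $2\theta\sin(2\beta|S|)$.
> 3. Replace $\tilde w_m(S)$ by zero if $|\tilde w_m(S)|\le\eta$.
> 4. Form the surrogate $\tilde F_m=\frac1N\sum_S\tilde w_m(S)\chi_S$.

### 4.2 Surrogate Solution Substitution

We replace the measured strings by strings that are efficient for the surrogate. They are selected with the grid construction of Papadimitriou and Yannakakis [21].

> **Algorithm 2 (Surrogate substitution).**
> 1. Divide $\mathbb R^M$ into cubic cells of side $\varepsilon/2$. Call a cell occupied if it contains some $\tilde F(x)$.
> 2. Choose one such $x$ for each occupied cell that no other occupied cell dominates.
> 3. Evaluate the chosen strings and return their Pareto archive $\mathcal A$.

**Theorem 1.** For arbitrary tables, Algorithms 1 and 2 use $Mn=O(k^716^k\Delta^4\varepsilon^{-4}\log N)$ shots, each containing one cost unitary. With probability at least $1-1/N$, they make at most $(5/\varepsilon)^M$ classical evaluations, and every string $x$ has an $x'\in\mathcal A$ with $F(x')\le F(x)+\varepsilon\mathbf 1$. In that case $\mathrm{HV}(\mathcal A)\ge\mathrm{HV}^*-M\varepsilon$.

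*Proof.* The divisor in step 2 of Algorithm 1 is at least $2\theta|S|/k$. By Lemma 1, each estimate has bias at most $\theta k^2\Delta^2/4=\eta/2$.

There are at most $MN^k$ sample means. By Hoeffding's inequality [22], all of them are within $\eta\theta/k$ of their expectations with probability at least $1-1/N$. Every estimate then has error at most $\eta$. After step 3, zero coefficients are recovered exactly and the others have error at most $2\eta$. Thus, for all $x$,
$$\big|\tilde F_m(x)+w_m(\emptyset)/N-F_m(x)\big|\le2^{k+1}\eta=\varepsilon/4 .$$

The range of $\tilde F_m$ therefore meets at most $2/\varepsilon+3\le5/\varepsilon$ grid intervals. Every $x$ has a chosen $x'$ with $\tilde F(x')\le\tilde F(x)+\frac\varepsilon2\mathbf 1$, and so $F(x')\le F(x)+\varepsilon\mathbf 1$. Removing dominated strings preserves this property. The hypervolume bound is (1). ∎

The guarantee covers the whole front, including points that minimize no weighted sum of the objectives.

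Step 2 of Algorithm 2 needs no evaluations, but in general it may take exponential time. For $K\le1$ with shared links it can be done in polynomial time, with $2\varepsilon$ in place of $\varepsilon$. In that case each component of the interaction graph has at most one cycle. Round the coefficients to multiples of $\eta$ and condition on one variable of each cycle. Dynamic programming over trees, one component at a time, then lists the $O((N/\varepsilon)^M)$ attainable vectors.

## 5 Results

### 5.1 Setup and Main Theorem

A *classical evaluation* returns the exact vector $F(x)$. A *quantum evaluation* is any unitary
$$\sum_x|x\rangle\langle x|\otimes W_x(F(x))$$
on a finite-dimensional workspace, with each $W_x$ measurable. This includes every cost unitary and the coherent read-out of finitely many digits of $F(x)$. All other operations are free. This accounting is stricter for quantum algorithms than that of [4], where shots are not counted as evaluations.

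An algorithm has *budget* $T$ if it makes at most $T$ evaluations and returns a set $\mathcal A$ of at most $T$ strings. Let $R$ and $Q$ be the least classical and quantum budgets that achieve $\mathrm{HV}(\mathcal A)\ge h\,\mathrm{HV}^*$ with probability at least $2/3$. The probability is over both the landscape and the algorithm. In lower bounds we assume, at most doubling $T$, that the returned strings are evaluated.

**Theorem 2.** Fix $M$ and $h\in(\frac34,1)$, let $\rho=0$, and define $\alpha$ by (2). The following hold as $N\to\infty$, with $k=K+1$.

**(a)** For every $k$,
$$Q\le2^{O(k)}\log^5N,\qquad\Omega(N/k)\le R\le O(N^32^k).$$

**(b)** If $k\to\infty$, then
$$\log R\ge(\alpha-o(1))\,k,\qquad\log Q\ge(\alpha-o(1))\,\frac{kN}{k+N}.$$

**(c)** If $k/\log N\to\infty$, then
$$\log R\le(\alpha+o(1))\,k,\qquad\log Q\le(\alpha+o(1))\min\{k,N/2\}.$$

The upper bounds hold for unknown links. The lower bounds hold even for known links.

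The table in Section 1 follows directly. So does the threshold for superpolynomial advantage, since $kN/(k+N)\ge k/2$.

**Corollary 1.** If $K=o(\log N)$, then $Q=R^{o(1)}$. If $K=\Omega(\log N)$, then $R\le Q^{O(1)}$.

The rest of this section proves Theorem 2. For a small constant $\delta>0$, we write $o_\delta$ for any quantity with $\lim_{\delta\to0}\limsup_{N\to\infty}|o_\delta|=0$.

### 5.2 Attainable Hypervolume

**Lemma 2.** For every $k$, w.h.p. $\mathrm{HV}^*\ge(\frac43-o(1))2^{-M}$.

*Proof.* Fix the links and all tables of $F_1$ except the $i$-th. Then $N\min_xF_1(x)=\min_y(f_{1,i}(y)+c_y)$ for some constants $c_y$. For each of the two values of bit $i$, retain only one $y$ with least $c_y$. This cannot decrease the minimum. The restricted minimum has the same law as if table $i$ were a random table depending only on $x_i$.

Replacing the tables one at a time in this way gives $\mathbb E\min F_1\le\frac13$, the expected minimum of two uniform variables. By McDiarmid's inequality, $\min F_1\le\frac13+o(1)$ w.h.p. The other objectives are independent of $F_1$, so w.h.p. they equal $\frac12+o(1)$ at its minimizer. This one string gives the bound. ∎

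For growing $k$, the only property of the links that we need is the following.

**Lemma 3.** Let $k\to\infty$ and fix $\delta>0$. W.h.p., for every $m$ and all $B,W\subseteq\{1,\dots,N\}$ of size at least $\delta N$,
$$\sum_{i\in B}|S_{m,i}\cap W|\ge(1-\delta)|B||W|k/N.\tag{4}$$

*Proof.* The random partners contribute a sum of independent hypergeometric variables. Its mean is at least $|B|K(|W|-1)/(N-1)=(1-o(1))|B||W|k/N$. The Chernoff bound holds for sampling without replacement [22], so (4) fails with probability $e^{-\Omega(\delta^4kN)}$. There are at most $M4^N$ choices of $m$, $B$ and $W$. ∎

For $a\in(0,1]$, let $C_a$ be the subcube whose first $\lceil aN\rceil$ bits are free and whose other bits are zero. Its hypervolume agrees with that of a random energy model [23]. The proof combines a second moment with concentration, following Frieze [24].

**Lemma 4.** If $k\to\infty$, then $\mathrm{HV}(C_a)\to V(a)$ in probability. In particular, $\mathrm{HV}^*\to V(1)$.

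*Proof.* Let $a'>a$. By (3) and a union bound, w.h.p. $J(F(x))<a'$ throughout $C_a$. Since $J$ is nonincreasing, $\mathrm{HV}(C_a)\le V(a')$.

For the lower bound, fix $\varepsilon>0$, a point $v\in[0,1]^M$ with $J(v)<a$, and links satisfying (4). Let $Z$ count the $x\in C_a$ with $F(x)\le v$. By (3), $\mathbb EZ\ge1$ for large $N$.

Suppose that $x$ and $x'$ differ in at least $\delta N$ bits. By (4) they share fewer than $\delta N$ entries per objective. Discarding the shared entries from $F(x')$ gives
$$\Pr[F(x)\le v,\ F(x')\le v]\le\Pr[F(x)\le v]\,\Pr[F(x')\le v+\delta\mathbf 1]\le2^{o_\delta N}\Pr[F(x)\le v]^2.$$
Each $x$ has at most $2^{o_\delta N}$ closer strings. Hence $\mathbb EZ^2\le2^{o_\delta N}(\mathbb EZ)^2$, and so $\Pr[Z>0]\ge2^{-o_\delta N}$.

Now put $Y=\min_{x\in C_a}\max_m(F_m(x)-v_m)$. If $\mathbb EY>\varepsilon$, McDiarmid's inequality would give $\Pr[Z>0]=\Pr[Y\le0]\le2e^{-2\varepsilon^2N/M}$. This is impossible for small $\delta$ and large $N$. Thus $\mathbb EY\le\varepsilon$, and $Y\le2\varepsilon$ w.h.p.

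Finitely many points $v$ with $J(v)<a$ dominate a volume of at least $V(a)-\varepsilon$. By (1), w.h.p. $\mathrm{HV}(C_a)\ge V(a)-(2M+1)\varepsilon$. ∎

### 5.3 Upper Bounds

**Lemma 5.** Suppose that every table contains at most $k'$ free variables of a subcube $C$. Then $O(N^32^{k'})$ evaluations at random points of $C$ determine $F$ on $C$ w.h.p. For any prescribed accuracy, finitely many digits of each evaluation suffice.

*Proof.* One objective has at most $2^{N^2}$ possible link structures. The difference of two admissible objectives on $C$ therefore lies in one of at most $4^{N^2}$ spaces $L$, each spanned by at most $s=2N2^{k'}$ characters.

Let $L'\subseteq L$ be the subspace that vanishes at the points drawn so far, and let $(\phi_j)$ be an orthonormal basis of $L'$ for the uniform measure. The function $\sum_j\phi_j(x)^2$ has mean $\dim L'$. Completing the basis shows that it is at most $\dim L\le s$ everywhere. So the next point lowers the dimension with probability at least $\dim L'/s$.

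After $\lceil3sN^2\rceil$ points, the expected dimension is at most $se^{-3N^2}$. By a union bound, w.h.p. restriction to these points is injective on every $L$. The finitely many inverse maps are bounded, which proves the claim about digits. ∎

*Proof of the upper bounds in Theorem 2.* A variable lies in $1+\mathrm{Bin}(N-1,K/(N-1))$ tables of an objective. By the Chernoff bound, $\Delta=6k+2\log N$ is valid w.h.p. Theorem 1 with $M\varepsilon<(1-h)2^{-M}$ and Lemma 2 now give the bound on $Q$ in (a).

Once $F$ is known on a subcube $C$ to sufficient accuracy, return one string per occupied cell of a fine fixed grid. By (1), these $O(1)$ strings attain $\mathrm{HV}(C)$ up to an arbitrarily small constant. Lemma 5 for the full cube gives the upper bound on $R$ in (a).

For (c), fix $a\in(\alpha,1)$, so that $V(a)>hV(1)$. By Lemma 4, it suffices to approximate $\mathrm{HV}(C_a)$. Since $k\gg\log N$, Hoeffding's inequality shows that w.h.p. every table contains at most $(a+o(1))k$ free variables. Lemma 5 then uses $2^{(a+o(1))k}$ evaluations, in either model.

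Alternatively, run Grover search over $C_a$ for each cell of a fixed dyadic grid. If the cell is occupied, a string in it is found with $O(2^{aN/2})$ quantum evaluations and arbitrarily small constant error [25]. Letting $a\downarrow\alpha$ proves (c). ∎

### 5.4 Classical Lower Bounds

An exact evaluation returns infinitely many bits, so we prove the bound in (a) by a volume argument.

**Lemma 6.** For each $t>0$ there is $c>0$ with the following property. W.h.p., a classical algorithm that makes $T\le cN/k$ evaluations sees no objective value below $\frac12-t$.

*Proof.* Assume $T\ge1$. Fix $m$, the links, the algorithm's coins and the other objectives. Let $u\in[-\frac12,\frac12]^d$, with $d=N2^k$, be the centered entries of objective $m$.

Each evaluation reveals a linear form in $u$. Orthonormalize these forms in order. When a form depends on earlier ones, replace it by a new direction chosen by a fixed rule. A sequence $\sigma$ of evaluated strings thus determines a $T\times d$ matrix $B_\sigma$ with orthonormal rows.

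The vector $z=B_\sigma u$ determines $\sigma$, by induction on the evaluations. Hence the sets $\mathcal Z_\sigma$ of values $z$ that occur with each $\sigma$ are disjoint. They lie in a ball of radius $\sqrt d/2$, whose volume is at most $(\pi ed/(2T))^{T/2}$.

By the Cauchy–Binet formula, some set $G$ of $T$ columns of $B_\sigma$ has absolute determinant at least $\binom dT^{-1/2}$. Conditionally on the entries outside $G$, a change of variables gives
$$\Pr[B_\sigma u\in\mathcal Z_\sigma]\le(ed/T)^{T/2}\operatorname{vol}\mathcal Z_\sigma .$$

Take $c\le\min\{t,1\}$. If a given string of $\sigma$ has $F_m<\frac12-t$, then its centered entries outside $G$ sum to at most $-tN+T/2\le-tN/2$. By Hoeffding's inequality, this has probability at most $e^{-t^2N/2}$.

Multiplying the two bounds and summing over $\sigma$, its strings, and $m$ bounds the failure probability by
$$MT\,(4d/T)^T\,e^{-t^2N/2}.$$
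Finally, $T\ln(4d/T)\le cN\ln(8/c)\le t^2N/4$ for small $c$. ∎

Such an algorithm w.h.p. has $\mathrm{HV}(\mathcal A)\le(\frac12+t)^M$. Since $h>\frac34$, Lemma 2 shows that it fails when $t$ is small. This completes the proof of (a).

For (b), fix $a\in(0,\alpha)$ and links satisfying (4). Call $x$ *good* if $J(F(x))\ge a$. A set without good strings has hypervolume at most $V(a)<hV(1)$. By Lemma 4, a successful algorithm must therefore return a good string with probability at least $\frac23-o(1)$.

Put $\ell=\lceil\delta N\rceil$ and $b=M\ell$. Say that a set $D$ of entries *covers* $x$ if $|D\cap E(x)|\ge b$.

**Lemma 7.** A set $D$ of at most $4MNT$ entries covers at most
$$\Gamma=M\binom N\ell2^{\delta N}\Big(\frac{4MT}{\delta}\Big)^{N/((1-\delta)k)}=2^{o_\delta N}\,T^{N/((1-\delta)k)}$$
strings.

*Proof.* For a covered string, there are an objective $m$ and a set $B$ of $\ell$ of its tables in which the string's entries belong to $D$. Fix $m$ and $B$, and put $s=(1-\delta)\ell k/N$. By (4), fewer than $\delta N$ variables lie in fewer than $s$ tables of $B$. Fix their values too, and let $X$ be the set of remaining strings.

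Shearer's inequality [26] states that if every free coordinate lies in at least $s$ members of a family of coordinate sets, then $|X|^s$ is at most the product of the sizes of the projections of $X$ onto those sets. Here there are $\ell$ projections, and their sizes sum to at most $|D|$. Thus $|X|^s\le(|D|/\ell)^\ell\le(4MT/\delta)^\ell$. Summing over the fixed choices gives $\Gamma$. The second expression for $\Gamma$ uses $k\to\infty$. ∎

**Lemma 8.** There is $p=2^{-(a-o_\delta)N}$ such that, for every $x$ and every $A\subseteq E(x)$ with $|A|\le b$, the event that $x$ is good is contained in an event that depends only on $E(x)\setminus A$ and has probability at most $p$.

*Proof.* Take the event that $x$ is good after the entries in $A$ are set to zero. For large $N$, it implies $J(F(x)-2M\delta\mathbf 1)\ge a$. By continuity and compactness, the infimum of $J$ over $\{v\in[0,1]^M:J(v-2M\delta\mathbf 1)\ge a\}$ is at least $a-o_\delta$. Now apply (3). ∎

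*Proof of the classical bound in Theorem 2(b).* Whenever a string is evaluated, reveal its entries to the algorithm one at a time. At most $MNT$ entries are revealed, and they cover every evaluated string.

When a string first becomes covered, exactly $b$ of its entries are known. The others are still independent and uniform, so the string is good with conditional probability at most $p$. The expected number of good covered strings is therefore at most $p\Gamma$. Success requires $p\Gamma\ge\frac12$, that is, $\log T\ge(a-o_\delta)k$. Let $\delta\to0$ and $a\uparrow\alpha$. ∎

### 5.5 Quantum Lower Bound

We show that quantum evaluations increase the bound $p\Gamma$ by a factor of at most $T2^{o_\delta N}$.

**Reduction to entry queries.** Fix $a'\in(a,\alpha)$. With probability at least $\frac23-o(1)$, a successful algorithm returns a string with $J(F(x))\ge a'$. Since $\min\{J,1\}$ is uniformly continuous, finitely many digits of the returned values then suffice to single out a good string. We may thus assume that the algorithm outputs one string. We defer all measurements to the end.

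Each $W_x(F(x))$ can be approximated in probability by a unitary that depends on finitely many digits of the entries in $E(x)$. This changes the success probability arbitrarily little. An evaluation can then be simulated by reading those digits, applying a fixed unitary, and erasing them. We obtain an algorithm with $q=2MNT$ queries of the form
$$O=\sum_e|e\rangle\langle e|\otimes O_e,$$
where the unitary $O_e$ depends only on the value of entry $e$.

**Lemma 9.** This algorithm outputs a good string with probability at most $12q\bar p\,\Gamma$, where
$$\bar p=p\sum_{j\le b}\binom{MN}{j}=2^{-(a-o_\delta)N}.$$

*Proof.* Regard the state as a vector-valued function of the entries, with norm $\|\Psi\|^2=\mathbb E|\Psi|^2$. Let $\Psi_t$ be the state before query $t+1$, and let $\Psi_q$ be the final state. Write $\mathbb E_e$ for averaging over entry $e$. The operators
$$\Pi_D=\prod_{e\in D}(1-\mathbb E_e)\prod_{e\notin D}\mathbb E_e$$
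are mutually orthogonal projections that sum to one. They commute with the unitaries between queries.

For $e\notin D$, the query $O$ preserves the range of $|e\rangle\langle e|\otimes(\Pi_D+\Pi_{D\cup\{e\}})$. Call this range the *block* of the edge $\{D,D\cup\{e\}\}$. The blocks decompose the space orthogonally. Since $\Psi_0=\Pi_\emptyset\Psi_0$, the state $\Psi_t$ is supported on sets with $|D|\le t$.

*Step 1: States that involve few entries of $x$.* Let $G_x$ be multiplication by the indicator that $x$ is good. It commutes with every step of the algorithm. If $\Xi$ is supported on sets with $|D\cap E(x)|\le b$, then
$$\|G_x\Xi\|\le\sqrt{\bar p}\,\|\Xi\|.\tag{5}$$
To see this, split $\Xi$ into orthogonal parts $\Xi_A$ according to $A=D\cap E(x)$. The function $\Xi_A$ does not depend on $E(x)\setminus A$. By Lemma 8 and independence, $\|G_x\Xi_A\|^2\le p\|\Xi_A\|^2$. The triangle and Cauchy–Schwarz inequalities give (5).

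*Step 2: A random walk.* Give each edge $\{D,D'\}$ a weight $\omega(D,D')$, equal to the squared norm of $\Psi_t$ in its block, averaged over $t=0,\dots,q-1$. The weights sum to one.

Consider the walk that leaves each set along an edge chosen in proportion to its weight, and that stays in place if all incident weights vanish. Let $\mathcal P$ be its transition operator. The walk is reversible for the distribution $\pi(D)=\frac12\sum_{D'}\omega(D,D')$, which is supported on sets with $|D|\le q$.

Let $u_{x,j}(D)$ be the probability that the walk from $D$ is at a set covering $x$ at one of the times $0,\dots,j$. If $|D|\le q$, the union of the sets visited in $q$ steps has at most $2q=4MNT$ entries. Lemma 7 gives
$$\sum_xu_{x,q}(D)\le\Gamma\qquad\text{whenever }|D|\le q.\tag{6}$$

Define $\varphi_x=\frac1q\sum_{j=0}^{q-1}u_{x,j}$. This function equals one on sets that cover $x$. On all other sets, $u_{x,0}=0$ and $\mathcal Pu_{x,j}=u_{x,j+1}$, so $\mathcal P\varphi_x-\varphi_x=u_{x,q}/q$. The Dirichlet form identity for $1-\varphi_x$ therefore gives
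$$
\begin{aligned}
\sum_{\{D,D'\}}\omega(D,D')\big(\varphi_x(D)-\varphi_x(D')\big)^2
&=2\sum_D\pi(D)\big(1-\varphi_x(D)\big)(\mathcal P\varphi_x-\varphi_x)(D)\\
&\le\frac2q\sum_D\pi(D)\,u_{x,q}(D).
\end{aligned}\tag{7}
$$

*Step 3: The effect of a query.* Put $\Lambda_x=\sum_D\varphi_x(D)\Pi_D$. On the block of $\{D,D'\}$, this operator differs from a scalar by an operator of norm at most $\frac12|\varphi_x(D)-\varphi_x(D')|$. So $[\Lambda_x,O]$ has norm at most $|\varphi_x(D)-\varphi_x(D')|$ on that block. The definition of $\omega$, together with (6) and (7), yields
$$\sum_{t=0}^{q-1}\sum_x\big\|[\Lambda_x,O]\Psi_t\big\|^2\le2\Gamma.\tag{8}$$

The range of $1-\Lambda_x$ is supported on sets with $|D\cap E(x)|<b$. Since $[\Lambda_x,O]=O(1-\Lambda_x)-(1-\Lambda_x)O$, inequality (5) applies to the range of the commutator too.

Set $r_t=\big(\sum_x\|G_x\Lambda_x\Psi_t\|^2\big)^{1/2}$. Writing $\Lambda_xO=O\Lambda_x+[\Lambda_x,O]$ and using the triangle inequality, we obtain
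$$r_{t+1}\le r_t+\sqrt{\bar p}\,\Big(\sum_x\big\|[\Lambda_x,O]\Psi_t\big\|^2\Big)^{1/2}.$$
By (5) and (6), $r_0^2\le\bar p\sum_x\varphi_x(\emptyset)^2\le\bar p\,\Gamma$. Summing over $t$ and applying Cauchy–Schwarz with (8) gives
$$r_q\le\sqrt{\bar p}\,\big(\sqrt\Gamma+\sqrt{2q\Gamma}\big).$$

*Step 4: The output.* Let $\Omega_x$ project the output register onto $x$. It commutes with $G_x$ and $\Lambda_x$. Split $\Psi_q$ into $(1-\Lambda_x)\Psi_q+\Lambda_x\Psi_q$. The square root of the success probability is then
$$\Big(\sum_x\|G_x\Omega_x\Psi_q\|^2\Big)^{1/2}\le\Big(\sum_x\|G_x(1-\Lambda_x)\Omega_x\Psi_q\|^2\Big)^{1/2}+r_q\le\sqrt{\bar p}+r_q,$$
by (5) and $\sum_x\|\Omega_x\Psi_q\|^2=1$. Since $q,\Gamma\ge1$ and $(2+\sqrt2)^2<12$, the lemma follows. ∎

*Proof of the quantum bound in Theorem 2(b).* Success requires $12q\bar p\,\Gamma\ge\frac12$. Taking logarithms gives
$$\Big(1+\frac{N}{(1-\delta)k}\Big)\log T\ge(a-o_\delta)N.$$
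Let $\delta\to0$ and $a\uparrow\alpha$. This completes the proof of Theorem 2. ∎

## 6 Discussion and Conclusion

Any comparison of quantum and classical optimizers depends on what is counted. If only classical evaluations are counted, as in [4], Theorem 1 reaches every fixed target with a number of evaluations independent of $N$ and $K$. We have therefore charged every cost unitary as well. The advantage remains exponential for fixed $K$, and it holds against NSGA-II/III, surrogate-assisted methods and every other classical black-box algorithm.

The dependence on ruggedness differs from that suggested in [4]. The advantage is largest for small $K$. For $\log N\ll K\ll N$, no choice of depth, mixer, archive or warm start improves on the optimal classical exponent. A quadratic advantage holds at $K=N-1$, and it cannot be improved there.

The results have three limitations. First, they concern black-box evaluations in the noiseless, asymptotic setting. They imply no running-time advantage when the tables are given explicitly. The constants in Theorem 1 are also too large to predict a gain at $N\le24$, and we report no experiments. Second, the lower bounds assume $\rho=0$. Third, the exponents are not determined in two ranges. For $K=\Theta(\log N)$, we show only that $R$ and $Q$ are polynomially related. For $K\sim\kappa N$, we obtain
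$$R^{1/(1+\kappa)-o(1)}\le Q\le R^{\min\{1,\,1/(2\kappa)\}+o(1)},$$
which leaves a gap when $0<\kappa<1$. Closing this gap and treating correlated objectives are natural next steps.

In summary, shot archiving and surrogate substitution give the depth-one QMOO circuit a guarantee for the whole Pareto front. On RMNK landscapes of bounded epistasis, it uses exponentially fewer evaluations than any classical solver.
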